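# Twisted arrows and lax transformations of (∞,ω)-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an end formula for partially lax transformations between arbitrary functors of (∞,ω)-categories: they form a partially lax limit over the twisted arrow (∞,ω)-category of the source. This extends a theorem of Abellán García and Stern on natural transformations of functors from an (∞,1)-category to an (∞,2)-category. We also show that the twisted arrow ∞-bicategory they proposed is in general not an ∞-bicategory, and we give a corrected simplicial model that classifies the full mapping functor.

## 1. Results

### Previous work

Let $D$ be an (∞,2)-category with underlying (∞,1)-category $D_1$. Abellán García and Stern [AS1] proved two theorems.

* They constructed an explicit Cartesian fibration over $D_1\times D_1^{op}$ classifying the restriction of the mapping functor of $D$. Torii [To] later gave another model for it. The introduction of [AS1] also proposes a formula which the authors expected to give a fibration over all of $D\times D^{op}$.
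* For an (∞,1)-category $C$ and functors $F,G:C\to D$, they showed that $\mathrm{Nat}(F,G)$ is the limit of $D(F-,G-)$ over the twisted arrow category of $C$.

For ordinary natural transformations, the end formula has since been extended to enriched ∞-categories by Heine [He]. Weighted limits, and hence ends, can be rewritten as partially lax limits [GHL, AHM].

Lax transformations are not covered by the enriched theory. For strict 2-categories they are given by Bozapalides' lax ends (see [Hi]). In the homotopical setting they have a fibrational description when the target is the higher category of higher categories. This is due to Abellán–Gagna–Haugseng [AGH] in dimension 2 and to Loubaton [L1, L2] in all dimensions. Gepner and Heine [GH] study limits enriched in the Gray product.

### What is new

Throughout, *ω-category* means (∞,ω)-category. A *marking* $E$ of $C$ is a collection of positive-dimensional cells that contains the invertible cells and is closed under composition and whiskering. The smallest marking is $\flat$ and the largest is $\sharp$.

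Let $\mathrm{Nat}^E_C(F,G)$ be the ω-category of lax transformations, lax modifications, and so on, whose components along $E$ are invertible (Definition 5). For a marked ω-category $(J,M)$ and a diagram $H$ of ω-categories indexed by $J$, the *partially lax limit* is
$$\lim\nolimits^M_JH:=\mathrm{Nat}^M_J(*,H).$$
For diagrams of (∞,1)-categories this is the usual notion [GHL, AHM], up to the convention of which direction is called lax.

Let $C^t$ be $C$ with its 1-cells reversed, and let $\pi:\mathrm{Tw}(C)\to C^t\times C$ be the Grothendieck construction of the hom functor. Let $\widetilde E$ consist of the $\pi$-cocartesian cells whose image in the second factor lies in $E$.

**Theorem 1.** *For all ω-categories $C,D$, every marking $E$ of $C$, and all functors $F,G:C\to D$, there is an equivalence of ω-categories*
$$\Theta:\ \mathrm{Nat}^E_C(F,G)\ \xrightarrow{\ \simeq\ }\ \lim\nolimits^{\widetilde E}_{\mathrm{Tw}(C)}D(F-,G-),$$
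*natural in $F$ and $G$.*

The end formula of [AS1] is the case where $C$ is an (∞,1)-category, $D$ is an (∞,2)-category and $E=\sharp$. For $E=\flat$, the theorem computes all hom ω-categories of the Gray internal hom.

The case $E=\sharp$ is a form of the enriched end formula, and I do not claim it as new. To my knowledge the lax and partially lax cases are new, already for (∞,2)-categories. Proposition 8 shows that neither conical limits over $\mathrm{Tw}(C)$ nor weighted limits can replace the right-hand side.

The second theorem concerns ∞-bicategories, that is, fibrant scaled simplicial sets [Lu]. Write
$$[2n+1]=\{0<\dots<n<\bar n<\dots<\bar 0\}.$$
The proposal of [AS1] is the simplicial set $W(\mathbb D)$ whose $n$-simplices are the maps $\Delta^{2n+1}\to\mathbb D$ sending $\{i,j,\bar j\}$ and $\{j,\bar j,\bar i\}$ to thin triangles for all $i<j\le n$.

Let $\mathbb O^m$ be the 2-category with objects $0,\dots,m$ in which $\mathbb O^m(i,j)$ is the poset, under inclusion, of subsets with minimum $i$ and maximum $j$. Composition is union. A 1-cell $a\to\bar b$ of $\mathbb O^{2n+1}$ is a pair $(S,S')$ of subsets of $[n]$ with $\min S=a$ and $\min S'=b$.

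Define $\mathbb T^n\subset\mathbb O^{2n+1}$ to be the locally full sub-2-category containing both halves and exactly those 1-cells $(S,S')$ with
$$\max S=\max S'.$$
The $\mathbb T^n$ form a cosimplicial 2-category, and $\mathbb T^1$ is the lax square $f\Rightarrow vgu$. With $N$ the scaled nerve, put
$$\mathrm{Tw}^{sc}(\mathbb D)_n=\mathrm{Hom}(N\mathbb T^n,\mathbb D).$$
Restriction along $\Delta^n\sqcup(\Delta^n)^{op}\to N\mathbb T^n$ gives a map to $\mathbb D\times\mathbb D^{op}$. Declare a triangle thin if its image is thin.

**Theorem 2.**

1. *If $\mathbb D$ is the scaled nerve of the walking 2-cell, then no scaling makes $W(\mathbb D)$ an ∞-bicategory. For no scaling does $W(\mathbb D)\to\mathbb D\times\mathbb D^{op}$ have the lifting property against scaled inner horns.*
2. *For every ∞-bicategory $\mathbb D$, the map $\mathrm{Tw}^{sc}(\mathbb D)\to\mathbb D\times\mathbb D^{op}$ is an outer 2-Cartesian fibration classifying the full mapping functor $\mathbb D^{op}\times\mathbb D\to\mathrm{Cat}_\infty$. An edge is Cartesian if and only if its 2-cell is invertible.*

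Straightening [AS2] gives the abstract existence of such a fibration. The content of (2) is that this explicit nerve computes it. Theorem 2 uses the Cartesian convention of [AS1] and Theorem 1 the cocartesian one. Their proofs are independent.

## 2. Conventions and quoted results

We write $Y^\simeq$ for the core of $Y$, and $Y^X$ for the cartesian functor ω-category, whose 1-cells are the *natural* transformations. We write $K^\circ$ for $K$ with all cells reversed. The suspension $\Sigma K$ has objects $0,1$ and hom $K$ from $0$ to $1$. The globes $\mathbb G_j=\Sigma^j*$ generate all ω-categories under colimits.

Let $\mathcal V$ be the ω-category of small ω-categories, with $\mathcal V(X,Y)=Y^X$. We take $C$ and $D$ small and treat $\mathcal V$ in a larger universe. We use the Yoneda lemma for ω-categories [L1, §6.2] and the following four inputs.

**(I1) The Gray product** [Ca]. There is a biclosed monoidal product $\otimes$ with unit $*$. It agrees with the strict Gray product on globes and on the cubes $\square^k=[1]^{\otimes k}$, and the cubes are dense.

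Define $[X,Y]$ and $R_LY$ by
$$\mathrm{Map}(L,[X,Y])\simeq\mathrm{Map}(X\otimes L,Y)\simeq\mathrm{Map}(X,R_LY).$$
Associativity gives $R_L[X,Y]\simeq[X,R_LY]$ and $R_{L\otimes L'}\simeq R_LR_{L'}$. The projections give $X\otimes L\to X\times L$, hence a functor $Y^X\to[X,Y]$ and a constant diagram functor $c:Y\to R_LY$. Put $\mathrm{Ar}=R_{[1]}$.

A *lax transformation* is a 1-cell of $[X,Y]$, that is, a map $X\otimes[1]\to Y$. We write $\mathrm{Lax}_X(F,G)=[X,Y](F,G)^\simeq$.

**(I2) Suspension formulas** ([L2, Chapter 2], [Ma, Lemma 2.5.1]). We orient $\otimes$ as in [L2]. Collapsing each end of $K\otimes[1]$ to a point gives $\Sigma K$, naturally in $K$. So does collapsing each end of $[1]\otimes K^\circ$. Moreover, $\Sigma K\otimes[1]$ is naturally the colimit of
$$[1]\vee\Sigma K\leftarrow\Sigma(K\otimes\{0\})\to\Sigma(K\otimes[1])\leftarrow\Sigma(K\otimes\{1\})\to\Sigma K\vee[1].$$

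Mapping this colimit into $Y$ gives two formulas. For $F,G:\Sigma K\to Y$ and $Z=Y(F0,G1)$,
$$\mathrm{Lax}_{\Sigma K}(F,G)\simeq Y(F0,G0)^\simeq\times_{\mathrm{Map}(K,Z)}\mathrm{Map}(K\otimes[1],Z)\times_{\mathrm{Map}(K,Z)}Y(F1,G1)^\simeq.\tag{1}$$
For 1-cells $f:a\to b$ and $g:a'\to b'$ of $Y$,
$$(\mathrm{Ar}\,Y)(f,g)\simeq Y(a,a')\times_{Y(a,b')}\mathrm{Ar}(Y(a,b'))\times_{Y(a,b')}Y(b,b').\tag{2}$$

**(I3) Marked cylinders** ([L1, §5.1.2], in particular Propositions 5.1.2.2 and 5.1.2.3). The *component* of a lax transformation at a $j$-cell of $X$ is the image of the generating $(j+1)$-cell of $\mathbb G_j\otimes[1]$. The transformation is *strong* at that cell if the component is invertible. It is *$E$-strong* if it is strong at all cells of $E$. The $E$-strong transformations form a union of components $\mathrm{Lax}^E_X(F,G)\subset\mathrm{Lax}_X(F,G)$.

Let $\mathrm{Cyl}(X,E)$ be the localization of $X\otimes[1]$ that corepresents $E$-strong transformations. It is the underlying ω-category of Loubaton's $(X,E)\otimes[1]^\sharp$. The quoted result is that $\mathrm{Cyl}$ preserves colimits of marked ω-categories, and that the canonical maps
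$$\mathrm{Cyl}(X,\sharp)\to X\times[1],\qquad \mathrm{Cyl}(A\times X,\sharp\times E)\to A\times\mathrm{Cyl}(X,E)\tag{3}$$
are equivalences. Preservation of colimits implies that a transformation which is strong at a set of cells is strong on the marking they generate.

**(I4) The lax Grothendieck construction** ([L1, §6.1], [L2, §4.1]). For every ω-category $B$, the construction $Q\mapsto\int Q$ is a fully faithful functor from the underlying (∞,1)-category of $[B,\mathcal V]$ to the (∞,1)-category of ω-categories over $B$. It is natural for pullback in $B$, and $\int *=B$. For a marking $M$ of $B$, a lax transformation $\alpha$ is $M$-strong if and only if $\int\alpha$ preserves the cocartesian cells lying over $M$.

Thus (I4) concerns *spaces* of lax transformations with the particular target $\mathcal V$. We must pass to an arbitrary target and to all higher lax modifications.

## 3. Preliminary lemmas

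For $\Phi:Y\to Y'$, form the comma ω-category $\mathcal N=(Y')^{[1]}\times_{Y'}Y$. Its objects are triples $\tilde a=(a',a,u:a'\to\Phi a)$. It has projections $r:\mathcal N\to Y$ and $r':\mathcal N\to Y'$, a functor $s:Y\to\mathcal N$ with $sb=(\Phi b,b,\mathrm{id})$, and a natural transformation $\nu:\mathrm{id}\to sr$. These satisfy
$$rs=\mathrm{id},\qquad r's=\Phi,\qquad r\nu=\mathrm{id},\qquad r'\nu_{\tilde a}=u.$$

We have $\mathcal N(\tilde a,sb)\simeq Y'(a',\Phi b)\times_{Y'(a',\Phi b)}Y(a,b)$. So $r:\mathcal N(\tilde a,sb)\to Y(a,b)$ is an equivalence. The functor $\xi\mapsto s\xi\circ\nu_{\tilde a}$ is a section of it, hence its inverse. Therefore
$$r'r^{-1}(\xi)=\Phi\xi\circ u.\tag{4}$$

**Lemma 3.** *Let $R=R_{K^\circ}$. There is an equivalence*
$$(RY)(ca,cb)\simeq R_K(Y(a,b)),$$
*natural in $K$ and in $(Y,a,b)$. In particular, $(RY)(ca,cb)^\simeq\simeq\mathrm{Map}(K,Y(a,b))$.*

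*Given $\Phi:Y\to Y'$ and $u:a'\to\Phi a$, this equivalence identifies the functor $\xi\mapsto(R\Phi)\xi\circ cu$ with $R_K$ applied to the functor $\xi\mapsto\Phi\xi\circ u$.*

*Proof.* A map $M\to(RY)(ca,cb)$ is a map $\Sigma M\otimes K^\circ\to Y$ that is constant at $a$ and $b$ on the two ends. By (I2) and the cocontinuity of $\otimes$, collapsing the ends of each of
$$\Sigma M\otimes K^\circ,\qquad M\otimes[1]\otimes K^\circ,\qquad M\otimes\Sigma K,\qquad M\otimes K\otimes[1]$$
gives the same bipointed object, namely $\Sigma(M\otimes K)$. So such a map is the same as a map $M\otimes K\to Y(a,b)$. This proves the first claim.

By naturality, $Rr:(R\mathcal N)(c\tilde a,csb)\to(RY)(ca,cb)$ is an equivalence, and $(Rr')(Rr)^{-1}$ corresponds to $R_K(r'r^{-1})$. The functor $\xi\mapsto(Rs)\xi\circ c\nu_{\tilde a}$ is a section of $Rr$. Hence $(Rr')(Rr)^{-1}(\xi)=(R\Phi)\xi\circ cu$. Now use (4). ∎

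The next lemma says that lax transformations depend only on the homs from values of $F$ to values of $G$.

**Lemma 4.** *Let $F,G:X\to Y$, $\Phi:Y\to Y'$ and $F':X\to Y'$ be functors, and let $\eta:F'\to\Phi F$ be a natural transformation. Suppose that*
$$Y(Fx,Gx')\to Y'(F'x,\Phi Gx'),\qquad\xi\mapsto\Phi\xi\circ\eta_x,$$
*is an equivalence for all objects $x,x'$. Then*
$$\mathrm{Lax}_X(F,G)\to\mathrm{Lax}_X(F',\Phi G),\qquad\alpha\mapsto\Phi\alpha\circ\eta,$$
*is an equivalence. It preserves and reflects being strong at any given positive-dimensional cell.*

*Proof.* First suppose $\eta=\mathrm{id}$. As functors of an ω-category over $X$, both sides carry colimits to limits. We may therefore assume that $X$ is a globe. For $X=*$ the claim follows from the hypothesis, and for $X=\Sigma\mathbb G_{j-1}$ it follows from (1). The component at a $j$-cell, $j\ge1$, is a $j$-cell of some $Y(Fx,Gx')$. So $\Phi$ preserves and reflects its invertibility.

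In general, $(F',F,\eta)$ defines a functor $\tilde F:X\to\mathcal N$. By (4) and the hypothesis, both $r$ and $r'$ induce equivalences on each $\mathcal N(\tilde Fx,sGx')$. The first case thus applies to both maps
$$\mathrm{Lax}_X(F,G)\xleftarrow{\ r\ }\mathrm{Lax}_X(\tilde F,sG)\xrightarrow{\ r'\ }\mathrm{Lax}_X(F',\Phi G).$$
The left map has the section $\alpha\mapsto s\alpha\circ\nu\tilde F$. Its composite with the right map is $\alpha\mapsto\Phi\alpha\circ\eta$. ∎

Applying Lemma 3 to $[X,Y]$ gives
$$\mathrm{Map}\big(K,[X,Y](F,G)\big)\simeq\mathrm{Lax}_X(cF,cG),\qquad\text{where } cF,cG:X\to R_{K^\circ}Y.\tag{5}$$
So a $K$-shaped diagram of lax transformations is a single lax transformation with a different target.

**Definition 5.** $\mathrm{Nat}^E_X(F,G)$ is the subobject of $[X,Y](F,G)$ such that maps from $K$ into it correspond, under (5), to $\mathrm{Lax}^E_X(cF,cG)$.

This subfunctor is representable: it is represented by the total dual of the fibre of $[\mathrm{Cyl}(X,E),Y]\to[X,Y]^2$ over $(F,G)$. Clearly $\mathrm{Nat}^\flat_X(F,G)=[X,Y](F,G)$. The next lemma is used only to identify Definition 5 with the familiar notions.

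**Lemma 6.**

1. *A cell $\theta:\mathbb G_j\to R_LY$ with $j\ge1$ is invertible if and only if, for every map $\square^k\to L$ with $k\ge0$, the top cell of $\mathbb G_j\otimes\square^k$ has invertible image in $Y$.*
2. *If $Y$ is an (∞,2)-category, then $\mathrm{Nat}^E_X(F,G)$ is the full subcategory of $[X,Y](F,G)$ on the $E$-strong transformations.*
3. *$\mathrm{Nat}^\sharp_X(F,G)\simeq Y^X(F,G)$.*

*Proof.* (1) An invertible $j$-cell factors through $\mathbb G_{j-1}$, and $\mathbb G_{j-1}\otimes\square^k$ has dimension $j+k-1$. This gives necessity.

For sufficiency, first let $L=[1]$. If $j=1$, the lax square factors through $[1]\times[1]$ by (3). It then comes from an invertible 1-cell of $Y^{[1]}$. If $j>1$, view $\theta$ as a $(j-1)$-cell of the pullback (2). Its two outer components are invertible. Its middle component has invertible ends and the same top cell as $\theta$, so it is invertible by induction on $j$.

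Iterating gives the case of $R_{\square^k}=\mathrm{Ar}^k$. In general $R_LY$ is a limit of ω-categories $R_{\square^k}Y$, and invertibility in a limit is detected componentwise.

(2) Apply (1) to the components of a transformation $cF\to cG$ at cells of $E$. These components have dimension at least 2. So the conditions with $k\ge1$ concern cells of $Y$ of dimension at least 3, and they hold automatically.

(3) Let $\mu:R_L(Y^X)\to(R_LY)^X$ be the functor induced by the maps $(X\times M)\otimes L\to X\times(M\otimes L)$. We show that it is fully faithful.

Let $L=[1]$. By (3), $\mu$ is a monomorphism, and a map $M\to(\mathrm{Ar}\,Y)^X$ factors through it exactly when the corresponding transformation on $X\times M$ is $(\sharp\times\flat)$-strong. Each cell in $\sharp\times\flat$ is a whiskering of a cell of $X\times\{m\}$ for an object $m$. So the condition can be tested on the objects of $M$, and $\mu$ is fully faithful.

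By (2), $\mathrm{Ar}$ preserves fully faithful functors. This gives the case of cubes, and taking limits gives all $L$. Finally, for $R=R_{K^\circ}$,
$$\mathrm{Lax}^\sharp_X(cF,cG)\simeq(RY)^X(cF,cG)^\simeq\simeq R(Y^X)(cF,cG)^\simeq\simeq\mathrm{Map}(K,Y^X(F,G)).\qquad∎$$

## 4. Proof of Theorem 1

Put $A=C^t$ and $T=\mathrm{Tw}(C)$. Let $h:A\times C\to\mathcal V$ be the hom functor and $\mathsf y:C\to\mathcal V^A$ its transpose. Put $H=D(F-,G-)$. We use the same letter for other functors on $A\times C$ and their transposes.

### The comparison functor

By (I4), the diagonal $T\to T\times_{A\times C}T$ defines a lax transformation $\kappa:*\to h\pi$ of functors on $T$.

The two components of $\pi$ give maps $T\otimes M\to T\to A$ and $T\otimes M\to C\otimes M$. Restriction along the resulting map $T\otimes M\to A\times(C\otimes M)$ defines a functor
$$e_Y:[C,Y^A]\to[T,Y],$$
natural in $Y$ and given on objects by $Q\mapsto Q\pi$. Write $e=e_{\mathcal V}$.

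Let $\Phi:D\to\mathcal V^A$ be $d\mapsto D(F-,d)$, so that $\Phi G=H$. Let $\eta:\mathsf y\to\Phi F$ be the action of $F$ on homs. Define
$$\Theta:[C,D](F,G)\to[T,\mathcal V](*,H\pi),\qquad\Theta(\alpha)=e(\Phi\alpha\circ\eta)\circ\kappa.$$

To see that $\Theta$ is natural, take the action on homs of the evaluation $D^C\times C\to D$, restrict along $\pi$, and precompose with $\kappa$. This gives
$$D^C(F,F')\to[T,\mathcal V](*,D(F-,F'-)\pi),$$
natural in both variables. By the Yoneda lemma, $\Theta$ is its adjunct under left Kan extension along $D^C\to[C,D]$ in the second variable.

**Lemma 7.** *For every $Q:C\to\mathcal V^A$, the map $\beta\mapsto e(\beta)\circ\kappa$ restricts to an equivalence*
$$\mathrm{Lax}^E_C(\mathsf y,Q)\simeq\mathrm{Lax}^{\widetilde E}_T(*,Q\pi).$$

*Proof.* Put $B=A\times C$. The map factors as
$$\mathrm{Lax}_C(\mathsf y,Q)\to\mathrm{Lax}_B(h,Q)\to\mathrm{Lax}_T(*,Q\pi),$$
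where the second map is $\gamma\mapsto\gamma\pi\circ\kappa$. By (3), the first map identifies the $E$-strong transformations with the $(\sharp\times E)$-strong ones.

By the functoriality and naturality in (I4), the second map is the standard equivalence
$$\mathrm{Map}_{/B}(T,{\textstyle\int}Q)\simeq\mathrm{Map}_{/T}(T,T\times_B{\textstyle\int}Q).$$
Being $(\sharp\times E)$-strong on the left and being $\widetilde E$-strong on the right are the same condition: the map $T\to\int Q$ sends the cells of $\widetilde E$ to cocartesian cells. ∎

Fix a small ω-category $K$ and put $R=R_{K^\circ}$. Via (5), $\mathrm{Map}(K,\Theta)$ is a map
$$\Theta_K:\mathrm{Lax}_C(cF,cG)\to\mathrm{Lax}_T(c*,cH\pi),$$
between spaces of transformations with targets $RD$ and $R\mathcal V$ respectively. It suffices to show that $\Theta_K$ restricts to an equivalence from the $E$-strong to the $\widetilde E$-strong transformations.

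### Step 1: a formula for $\Theta_K$

Let $\mu:R(\mathcal V^A)\to(R\mathcal V)^A$ be the canonical functor, as in the proof of Lemma 6. It satisfies $\mu c=c^A$.

We also have $Re=e_{R\mathcal V}\circ[C,\mu]$. Indeed, both functors are given by restriction along the same map $T\otimes M\otimes K^\circ\to A\times(C\otimes M\otimes K^\circ)$. Applying Lemma 3 twice gives
$$\Theta_K(\alpha)=e_{R\mathcal V}\big(\mu(R\Phi)\alpha\circ c^A\eta\big)\circ c\kappa.\tag{6}$$

### Step 2: returning to the target $\mathcal V$

The ω-category $R\mathcal V$ is a small limit of ω-categories $\mathrm{Ar}^k\mathcal V$. By (2) it therefore has small homs. Define
$$\Gamma=(R\mathcal V)(c*,-):R\mathcal V\to\mathcal V,\qquad\rho=\Gamma c:\mathcal V\to\mathcal V.$$
The action of $c$ on homs is a natural transformation $\iota:\mathrm{id}=\mathcal V(*,-)\to\rho$. By Lemma 3, $\rho(*)\simeq *$.

For every object $\zeta$ of $R\mathcal V$, the functor $\Gamma$ induces the tautological equivalence
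$$(R\mathcal V)(c*,\zeta)\to\mathcal V(*,\Gamma\zeta).$$
By Lemma 4, the map
$$\Gamma_*:\mathrm{Lax}_T(c*,cH\pi)\to\mathrm{Lax}_T(*,\rho H\pi)$$
is an equivalence that preserves and reflects being $\widetilde E$-strong.

Put $\Phi'=\Gamma^A\circ\mu\circ R\Phi:RD\to\mathcal V^A$, so that $\Phi'c=\rho^A\Phi$. By (6) and the naturality of $e_Y$ in $Y$,
$$\Gamma_*\Theta_K(\alpha)=e(\Phi'\alpha\circ\rho^A\eta)\circ\rho\kappa.$$

Since $[T,-]$ preserves products, $\iota$ induces a natural transformation $\mathrm{id}\to[T,\rho]$, namely
$$[1]\times[T,\mathcal V]\to[T,[1]\times\mathcal V]\to[T,\mathcal V].$$
(This device also appears in [AHM, §2.1].) Its naturality square at the 1-cell $\kappa$ gives $\rho\kappa\simeq(\iota h\pi)\circ\kappa$. Moreover, $\iota h\pi=e(\iota^A\mathsf y)$. Setting
$$\eta'=\rho^A\eta\circ\iota^A\mathsf y:\ \mathsf y\to\Phi'cF,$$
we obtain
$$\Gamma_*\Theta_K(\alpha)\simeq e(\Phi'\alpha\circ\eta')\circ\kappa,\tag{7}$$
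naturally in $\alpha$.

### Step 3: Lemma 4 applies to $(\Phi',\eta')$

For objects $x,x'$ of $C$, consider
$$(RD)(cFx,cGx')\to\mathcal V^A(\mathsf yx,\Phi'cGx'),\qquad\xi\mapsto\Phi'\xi\circ\eta'_x.\tag{8}$$
Evaluation at $\mathrm{id}_x$ identifies the target with
$$(\Phi'cGx')(x)=(R\mathcal V)(c*,cD(Fx,Gx')).$$

Let $\Psi=D(Fx,-):D\to\mathcal V$, and let $u:*\to\Psi(Fx)$ select the identity. Then $\mathrm{ev}_x\circ\Phi'=\Gamma\circ R\Psi$ and $\eta'_x(\mathrm{id}_x)=cu$. So (8) becomes $\xi\mapsto(R\Psi)\xi\circ cu$. By Lemma 3, this is $R_K$ applied to
$$D(Fx,Gx')\to\mathcal V(*,D(Fx,Gx')),\qquad\xi\mapsto\Psi\xi\circ u,$$
which is the tautological equivalence. Hence (8) is an equivalence.

### Conclusion

By (7), $\Gamma_*\Theta_K$ restricts to the composite
$$\mathrm{Lax}^E_C(cF,cG)\to\mathrm{Lax}^E_C(\mathsf y,\Phi'cG)\to\mathrm{Lax}^{\widetilde E}_T(*,\rho H\pi).$$
The first map is an equivalence by Step 3 and Lemma 4. The second is an equivalence by Lemma 7.

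By Step 2, $\Theta_K$ therefore restricts to an equivalence
$$\mathrm{Lax}^E_C(cF,cG)\simeq\mathrm{Lax}^{\widetilde E}_T(c*,cH\pi).$$
As $K$ was arbitrary, Theorem 1 follows. ∎

Taking cores and using (I4) gives a concrete consequence. An $E$-strong lax transformation $F\to G$ is the same as a functor $\mathrm{Tw}(C)\to\mathrm{Tw}(D)$ over $F^t\times G$ that sends $\widetilde E$ to cocartesian cells.

## 5. Simpler formulas fail

Write $x,y$ for the objects of $\mathbb G_2$, and $p<q$ for its two 1-cells $x\to y$.

**Proposition 8.**

1. *For a 2-category $C$, the category $D^C(F,G)$ need not be the conical limit of $D(F-,G-)$ over $\mathrm{Tw}(C)$.*
2. *Let $C=[1]$. There is no weight $P:C^t\times C\to\mathcal V$ for which $\mathrm{Nat}^\flat_C(F,G)$ is the weighted limit $\mathcal V^{C^t\times C}(P,D(F-,G-))$, naturally in triples $(D,F,G)$ with $D$ an (∞,3)-category.*

*Proof.* (1) Take $C=D=\mathbb G_2$ and $F=G=\mathrm{id}$. A point of the conical limit assigns to each 1-cell $f$ a parallel 1-cell $s_f$. It satisfies $vs_fu\simeq s_g$ for every arrow $f\to g$ of $\mathrm{Tw}(C)$ over $(u,v)$.

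Necessarily $s_{\mathrm{id}_x}=\mathrm{id}_x$, so $s_p=p$ and $s_q=q$. The arrow $p\to q$ in the fibre over $(x,y)$ then forces $p\simeq q$, which is false. So the limit is empty, while $D^C(F,G)$ contains the identity.

(2) Let $Y$ be an (∞,2)-category, let $D=\Sigma Y$, and let $F,G$ be constant at $0,1$. By (I2), $\mathrm{Nat}^\flat_C(F,G)\simeq[[1],Y]$. The diagram $D(F-,G-)$ is constant at $Y$. So its weighted limit is $Y^Z$, where $Z$ is the (∞,2)-categorical localization of $\operatorname{colim}P$.

A natural equivalence between the two would give $Z\simeq[1]$, by taking cores and applying the Yoneda lemma. Thus $Y^{[1]}\simeq[[1],Y]$. For $Y=\mathbb G_2$, both sides have a finite set of 1-cells, and the right side has strictly more because there is a lax square with non-invertible 2-cell. ∎

Part (2) is an instance of the difference between lax and Gray-enriched limits emphasized in [GH].

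## 6. Proof of Theorem 2

### The counterexample

Let $\mathbb D=N\mathbb G_2$. A simplex of $\mathbb D$ has vertices $x,\dots,x,y,\dots,y$. It is specified by labels $\ell(i,j)\in\{p,q\}$ on the edges from an $x$-vertex $i$ to a $y$-vertex $j$. The only condition is that $\ell$ is weakly increasing in $i$ and weakly decreasing in $j$. A nonconstant triangle is thin exactly when its two labels agree.

Define a 5-simplex by sending $0,1$ to $x$ and $2,\bar2,\bar1,\bar0$ to $y$, with labels

| | $2$ | $\bar2$ | $\bar1$ | $\bar0$ |
|---|---|---|---|---|
| $0$ | $p$ | $p$ | $p$ | $p$ |
| $1$ | $q$ | $q$ | $p$ | $p$ |

The triangles $\{0,1,\bar1\}$, $\{0,2,\bar2\}$, $\{1,2,\bar2\}$ and $\{1,\bar1,\bar0\}$ are thin, and the triangles $\{2,\bar2,\bar i\}$ are constant. So this is a 2-simplex $\sigma$ of $W(\mathbb D)$. Its edge $d_2\sigma$ is degenerate. The edge $g=d_0\sigma$ has labels $(q,q,p)$, and the edge $g'=d_1\sigma$ has labels $(p,p,p)$.

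The faces $d_0=s_1g$, $d_2=\sigma$ and $d_3=s_0g$ define a horn $\Lambda^3_1\to W(\mathbb D)$. Its triangle $\{0,1,2\}$ is degenerate, hence thin for every scaling.

A filler would have a face $\tau$ with $d_2\tau=g$ and $d_1\tau=g'$. In the 5-simplex underlying $\tau$, we would have $\ell(0,\bar1)=q$ and $\ell(0,\bar2)=p$. Since $\bar2<\bar1$, this contradicts monotonicity.

So this scaled inner horn has no filler. Its image in the ∞-bicategory $\mathbb D\times\mathbb D^{op}$ does have one. This proves (1).

### The corrected model

We use the Quillen equivalence $\mathfrak C\dashv N$ between scaled simplicial sets and categories enriched in marked simplicial sets [Lu, Theorem 4.2.7]. We identify posets with their minimally marked nerves, so that $\mathfrak C\Delta^n=\mathbb O^n$.

We also use the unstraightening of [AS2], for enriched functors $\Psi:\mathfrak C[S]^{op}\to\mathrm{Set}^+_\Delta$. It has the following properties.

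* Let $P^n$ be the presheaf on $\mathbb O^n$ with $P^n(i)=\{V\subset[n]:\min V=i\}$, ordered by inclusion, with action by union. An $n$-simplex of $\mathrm{Un}(\Psi)$ is an $n$-simplex $\sigma$ of $S$ together with a map $P^n\to\sigma^*\Psi$.
* Every triangle is lean, and a triangle is thin when its image is thin. An edge is marked when $P^1(0)=\Delta^1$ goes to a marked edge.
* If $\Psi$ is objectwise fibrant, then $\mathrm{Un}(\Psi)\to S$ is the outer 2-Cartesian fibration classifying $\Psi$.
* $\mathrm{Un}$ sends objectwise trivial fibrations to trivial fibrations.

Outer 2-Cartesian fibrations, with these decorations, are the fibrant objects of a model structure whose cofibrations are the monomorphisms.

**Step 1: corepresenting the unstraightening.** Define an enriched subcategory $U^n\subset\mathbb T^n$ containing both halves as follows. The simplicial set $U^n(a,\bar b)$ consists of the chains
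$$(S_0,S'_0)\le\dots\le(S_r,S'_r)$$
such that $S_k\cap[m,n]=S'_k\cap[m,n]$ for all $k$, where $m=\max S_0$.

In simplicial degree $r$, the presheaf $P^n$ is free on the chains $V_0\subset\dots\subset V_r$ with $V_0$ a singleton. To see this, cut an arbitrary chain at $\max V_0$. Cutting at $m$ shows likewise that $U^n(-,\overline{\phantom{b}})$, in degree $r$, is the free presheaf on $\mathbb O^n\times\mathbb O^n$ on the corresponding chains $(V_\bullet,V_\bullet)$.

So $V\mapsto(V,V)$ exhibits this presheaf as the left Kan extension of $P^n$ along the diagonal, compatibly with the cosimplicial structure. For every enriched category $\mathcal D$ we obtain
$$\mathrm{Hom}(U^\bullet,\mathcal D)\cong\mathrm{Un}(\mathrm{Map}_{\mathcal D})\quad\text{over }N\mathcal D\times N\mathcal D^{op}.\tag{9}$$

**Step 2: $U^n\to\mathbb T^n$ is a weak equivalence.** We show by induction on $n$ that $U^n(a,\bar b)\subset\mathbb T^n(a,\bar b)$ is a categorical equivalence. If $n\in\{a,b\}$, it is an equality.

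Otherwise, the elements of $\mathbb T^n(a,\bar b)$ are partitioned into the subposets
$$T_0=\mathbb T^{n-1}(a,\bar b),\qquad T_1=\mathbb O^n(a,n)\times\mathbb O^n(b,n).$$
Let $\lambda:T_0\to T_1$ adjoin $n$ to both subsets. For $z\in T_0$ and $w\in T_1$, we have $z\le w$ if and only if $\lambda z\le w$. So $\mathbb T^n(a,\bar b)\to\Delta^1$ is the cocartesian fibration associated with $\lambda$. By the dual of [HTT, Proposition 3.2.2.7], the map
$$(T_0\times\Delta^1)\sqcup_{T_0\times\{1\}}T_1\to\mathbb T^n(a,\bar b)$$
is a categorical equivalence.

On the other hand, a chain in $U^n(a,\bar b)$ starting in $T_0$ is the same as a chain in $U^{n-1}(a,\bar b)$ together with the stage, if any, at which $n$ is adjoined. The chains starting in $T_1$ are arbitrary. Hence
$$U^n(a,\bar b)=\big(U^{n-1}(a,\bar b)\times\Delta^1\big)\sqcup_{U^{n-1}(a,\bar b)\times\{1\}}T_1.$$
Both pushouts are homotopy pushouts, so the induction hypothesis gives the claim.

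**Step 3: Reedy cofibrancy.** Put $B^\bullet=\mathbb O^\bullet\sqcup(\mathbb O^\bullet)^{op}$ and $Z^\bullet=\mathfrak CN\mathbb T^\bullet$.

The map $\Delta^\bullet\sqcup(\Delta^\bullet)^{op}\to N\mathbb T^\bullet$ is a monomorphism. In both its source and its target, the two cofaces out of degree 0 have empty equalizer. It is therefore a Reedy cofibration [Hir, Theorem 15.9.9]. Applying $\mathfrak C$ shows that $B^\bullet\to Z^\bullet$ is a Reedy cofibration.

The map $B^\bullet\to U^\bullet$ is also a Reedy cofibration. By adjunction, this means that for each trivial fibration $\mathcal D\to\mathcal D'$, the map
$$\mathrm{Hom}(U^\bullet,\mathcal D)\to\mathrm{Hom}(B^\bullet,\mathcal D)\times_{\mathrm{Hom}(B^\bullet,\mathcal D')}\mathrm{Hom}(U^\bullet,\mathcal D')$$
is a trivial Kan fibration. By (9), this map is the unstraightening of the objectwise trivial fibration $\mathrm{Map}_{\mathcal D}\to\mathrm{Map}_{\mathcal D'}|_{\mathcal D}$.

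**Step 4: the case $\mathbb D=N\mathcal D$ with $\mathcal D$ fibrant.** Each $\mathbb T^n$ is fibrant, so the counit $Z^n\to\mathbb T^n$ is a weak equivalence. Factor
$$U^\bullet\sqcup_{B^\bullet}Z^\bullet\to M^\bullet\to\mathbb T^\bullet$$
as a Reedy cofibration followed by a weak equivalence. By Steps 2 and 3, both $U^\bullet\to M^\bullet$ and $Z^\bullet\to M^\bullet$ are Reedy trivial cofibrations. They give trivial Kan fibrations
$$\mathrm{Un}(\mathrm{Map}_{\mathcal D})\longleftarrow\mathrm{Hom}(M^\bullet,\mathcal D)\longrightarrow\mathrm{Tw}^{sc}(N\mathcal D)$$
over $N\mathcal D\times N\mathcal D^{op}$.

Decorate all three simplicial sets in the same way. All triangles are lean, and thinness is pulled back from the base. An edge is marked if the induced map on the hom from $0$ to $\bar0$ sends every edge to an equivalence.

Since $U^1\to M^1\leftarrow Z^1$ are weak equivalences, both maps preserve and reflect the decorations. So they are trivial fibrations of decorated simplicial sets. The middle object is therefore fibrant. The right object is a retract of it over the base, so it is fibrant too, and it is equivalent to $\mathrm{Un}(\mathrm{Map}_{\mathcal D})$. Its Cartesian edges are its marked edges, which are those with invertible 2-cell.

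**Step 5: general $\mathbb D$.** Choose a fibrant $\mathcal D$ with $N\mathcal D$ equivalent to $\mathbb D$. By Brown's factorization lemma there are trivial fibrations $\mathbb D\leftarrow\mathbb D'\to N\mathcal D$.

For any trivial fibration $\mathbb D'\to\mathbb D''$, Step 3 shows that
$$\mathrm{Tw}^{sc}(\mathbb D')\to(\mathbb D'\times\mathbb D'^{op})\times_{\mathbb D''\times\mathbb D''^{op}}\mathrm{Tw}^{sc}(\mathbb D'')$$
is a trivial Kan fibration. It preserves and reflects the decorations, because an equivalence of ∞-bicategories detects invertible 2-cells.

Apply this to both legs of the span, and pull back along a section $\mathbb D\to\mathbb D'$. We obtain a span of trivial fibrations over $\mathbb D\times\mathbb D^{op}$. One end is $\mathrm{Tw}^{sc}(\mathbb D)$. The other is the pullback of $\mathrm{Tw}^{sc}(N\mathcal D)$ along an equivalence $\mathbb D\to N\mathcal D$. By Step 4, the latter is an outer 2-Cartesian fibration classifying the mapping functor of $\mathbb D$. The retract argument of Step 4 gives the same conclusion for $\mathrm{Tw}^{sc}(\mathbb D)$. ∎
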